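# Quantum Formation of Topological Defects with Self-Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the formation of kinks, vortices and monopoles after a mass quench in the interacting quantum $O(d)$ model on a $d$-dimensional lattice. At weak quartic coupling $\lambda$, and uniformly in the volume, we prove that the defect density follows a quench-independent $t^{-d/2}$ attractor even after the state has ceased to be Gaussian. In units of the mass, the attractor ends at $t_c=\frac12\ln(1/\lambda)+\frac{d+2}{4}\ln\ln(1/\lambda)+O(1)$, when the interaction creates a second generation of defects. For kinks the density then more than doubles.

## I. Introduction

A field driven through a symmetry-breaking transition is left with topological defects [1]. When the field is Gaussian, the density of its zeros follows from the two-point function [2], a fact long used for instantaneous quenches [3]. Mukhopadhyay, Vachaspati and Zahariade [4] treated quantum quenches of finite duration $\tau$ and found a $\tau$-independent attractor proportional to $t^{-d/2}$. Their calculation sets $\lambda=0$. For $d=1$, a numerical Hartree criterion led them to propose $\lambda\tau/m\ll1$ as its range of validity.

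Later extensions to domain walls and to cosmology also set $\lambda=0$ [5]. Interactions have been included through self-consistent approximations [6] and classical simulations [7]. We know of no controlled derivation of the attractor in the interacting quantum theory, or of the time at which it ends. Here we give both.

We take a field $\Phi_x\in\mathbb R^d$ on a periodic cubic lattice of spacing $a$ and side $L$, with

$$
H=a^d\sum_x\Big[\tfrac12|\dot\Phi_x|^2+\tfrac12|\nabla\Phi_x|^2+\tfrac12m_2(t)|\Phi_x|^2+\tfrac\lambda4|\Phi_x|^4\Big].\tag{1}
$$

Here $\nabla$ is the forward lattice derivative, and $\hbar=m=1$. The profile $m_2$ is any bounded, piecewise smooth function that is positive at the initial time $t_0$ and tends to $-1$ exponentially. This includes $-\tanh(t/\tau)$ and the sudden quench. As in [4], the initial state is the vacuum of the quadratic part of $H(t_0)$. It then evolves with the full Hamiltonian.

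Let $n_\lambda(t)$ be the mean density of zeros of the piecewise linear interpolation of $\Phi$. No modes are discarded. We fix $a$, $t_0$ and the profile, and define

$$
T=\tfrac12\ln\frac1\lambda,\qquad t_c=T+\frac{d+2}4\ln T+\ln\frac{\sqrt2\,(4\pi)^{d/4}}{|A|}.\tag{2}
$$

The constant $A\neq0$ is the amplitude of the growing free zero mode (Sec. II A). At late times the free density is

$$
n_0(t)=\frac{C_d}{(2t)^{d/2}}\big[1+O(t^{-1/2})\big],\qquad C_d=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}},\tag{3}
$$

in agreement with [2]. We prove two statements, for every $d\ge1$ and uniformly in $L\ge T$.

*The attractor survives the interaction.* For each $0<\epsilon<1/2$ and all sufficiently small $\lambda$,

$$
\left|\frac{n_\lambda(t)}{n_0(t)}-1\right|\le T^{-\epsilon/2}\qquad\text{for all }t_0\le t\le t_c-\epsilon\ln T.\tag{4}
$$

*The attractor ends at $t_c$.* For each fixed $\gamma_0>0$,

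$$
\liminf_{\lambda\to0}\frac{n_\lambda(t_c+\ln\gamma_0)}{n_0(t_c+\ln\gamma_0)}\ge1+\frac{\nu_d(\gamma_0)}{C_d}>1.\tag{5}
$$

The function $\nu_d$ is the density of zeros of an explicit random field, and depends on neither the quench nor $a$. For kinks,

$$
\liminf_{\gamma_0\to\infty}\Big[1+\frac{\nu_1(\gamma_0)}{C_1}\Big]\ge\sqrt{6+2\sqrt3}-1\approx2.076.\tag{6}
$$

Our strategy is to show that the evolution is nearly free until shortly before time $T$, and nearly classical afterwards. The classical field follows the homoclinic orbit of the potential at each site. This changes its magnitude greatly but preserves its zeros. Gradients matter again when the field returns to the top of the potential, where they decide on which side it falls.

Several ingredients have precedents. The classical behavior of unstable modes goes back to Guth and Pi [8]. Husimi functions have been used for semiclassical propagation [9], and local energies for anharmonic lattices [10]. Applying the homogeneous nonlinear flow to the linear field is an idea of Kawasaki, Yalabik and Gunton [11]; see also [12]. The closest rigorous work is that of Hairer, Lê and Rosati [13], who obtained Gaussian nodal sets as the fronts of the classical, dissipative Allen–Cahn equation. In that equation the field does not roll back up the potential. Symmetry restoration and overshooting have been seen in simulations of related preheating models [14].

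Section II treats kinks and contains the estimates common to all dimensions. Sections III and IV treat vortices and monopoles. Section V discusses the range of validity, and we conclude in Sec. VI.

## II. One Dimension: Kinks

We keep $d$ general wherever possible, so that the estimates can be reused.

### A. Setup and quantization

Set $q=\sqrt\lambda\,\Phi$, $p=\sqrt\lambda\,\dot\Phi$ and $z=(q,p)$. The coupling becomes one, and Planck's constant becomes $h=\lambda/a^d=e^{-2T}/a^d$. The equation of motion is

$$
\ddot q=\Delta q-m_2q-N(q),\qquad N(q)=|q|^2q .
$$

Constants $C,c>0$ are independent of $\lambda$ and $L$. We put $\Lambda=\ln T$, and write $X\lesssim Y$ or $X=O^*(Y)$ when $|X|\le C\Lambda^CY$. A quantity is *negligible* if it is smaller than every inverse power of $T$. All times satisfy $t\le T+d\Lambda$.

**The free field.** Its components are independent and Gaussian, with covariance $\lambda L^{-d}\sum_k|c_k|^2e^{ik\cdot(x-y)}$. The mode functions obey

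$$
\ddot c_k+(\hat k^2+m_2)c_k=0,\qquad \hat k^2=\frac4{a^2}\sum_i\sin^2\frac{k_ia}2 .
$$

At $t_0$ we have $c_k=(2\omega_k)^{-1/2}$ and $\dot c_k=-i\omega_kc_k$, with $\omega_k^2=\hat k^2+m_2(t_0)$.

For small $k$ let $\kappa=(1-\hat k^2)^{1/2}$. Variation of constants gives

$$
(c_k,\dot c_k)=e^{\kappa t}\big[A_k(1,\kappa)+O(e^{-ct})\big],
$$

with $A_k$ Lipschitz in $k$. The other modes are $O(e^{(1-c)t})$. The amplitude $A\equiv A_0$ cannot vanish, since $c_0$ would then be a multiple of the real decaying solution, and its Wronskian with $\bar c_0$ would be zero.

Put $\ell=\sqrt{2\max(t,1)}$. Since $e^{2\kappa t}\simeq e^{2t-k^2t}$, Laplace's method gives the variance of a component of $q$,

$$
\sigma^2(t)=\frac{\lambda|A|^2e^{2t}}{(4\pi t)^{d/2}}\big[1+O(t^{-1/2})\big].\tag{7}
$$

The error includes the replacement of sums by integrals, because $\ell/L=O(t^{-1/2})$. In the same way,

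$$
\operatorname{Var}(\nabla^jq)\le C\sigma^2\ell^{-2j},\qquad\operatorname{Var}\big(\nabla^j(p-q)\big)\le C\sigma^2\ell^{-2j-4}.\tag{8}
$$

The covariances of $q(\ell X)/\sigma$ and its lattice derivatives converge, with error $O(t^{-1/2})$, to those of a field $g(X)$ with covariance $e^{-|X|^2/2}$. This is the Bargmann–Fock field. Each component has the representation

$$
g(X)=e^{-|X|^2/2}\sum_\alpha g_\alpha\frac{X^\alpha}{\sqrt{\alpha!}},\tag{9}
$$

with independent standard normal coefficients $g_\alpha$.

**The interacting state.** We use its Husimi distribution, the Wigner function convolved with a Gaussian of variance $h/2$ in every coordinate. This is a probability distribution, and we denote its averages by $\langle\cdot\rangle$. Its $q$-marginal is the true distribution of $q$ with independent Gaussian noise of variance $h/2$ added. On a finite lattice with a confining polynomial potential the wave function remains of Schwartz class [15], which justifies the integrations by parts below.

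The Moyal equation terminates for a quartic potential. Wigner averages evolve with the generator

$$
\mathcal L+\frac{h^2}4\sum_x(q_x\cdot\partial_{p_x})\,\partial_{p_x}^2,
$$

where $\mathcal L$ is the classical Liouville operator. The convolution replaces $z$ by $z-\frac h2\partial_z$ in the coefficients. Hence, exactly,

$$
\frac d{dt}\langle f\rangle=\langle\partial_tf+\mathcal Lf+\mathcal Rf\rangle,\qquad\mathcal R=\sum_x\mathcal R_x.\tag{10}
$$

Each $\mathcal R_x$ involves only $x$ and its neighbors. It is a finite sum, with bounded coefficients, of terms of the types

$$
h\,\partial^2,\quad h\,q\,\partial,\quad h\,q^2\partial^2,\quad h^2\partial^2,\quad h^2q\,\partial^3,\quad h^3\partial^4.\tag{11}
$$

### B. Growth of fluctuations

Define

$$
e_x=\tfrac12\big(|p_x|^2+|q_x|^2+|\nabla q_x|^2\big)+\tfrac14|q_x|^4,\qquad E=E_0+\sum_xw_xe_x,
$$

with $w_x=e^{-|x|/R}$, $R\ge1$ and $E_0\ge h$. Summation by parts, with $|\nabla w|\le Cw/R$, gives

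$$
\mathcal LE\le(1-m_2)\sum_xw_x\,q_x\cdot p_x+CE/R.\tag{12}
$$

We apply (10) to $E^r$ with $r=\lceil T\rceil$. A term of $\mathcal R_xE^r$ in which the derivatives fall on $j\le4$ different factors of $E$ is bounded by $Chr^4E^{r-j}w_x^j$ times monomials in $\sqrt h$ and the nearby $q,p$. By (11), these monomials have ordinary degree at least $2j-2$. If $q,p,h$ are given weights $1,2,0$, they have weight at most $4j$.

Let $\bar e_x=h+\sum_{|y-x|\le2a}e_y$. The monomials are then at most $C\bar e_x^{\,j-1}$ when $\bar e_x\le1$, and at most $C\bar e_x^{\,j}$ otherwise. Since $w_x\bar e_x\le CE$, summing over $x$ gives

$$
\frac d{dt}\langle E^r\rangle\le r\Big\langle E^{r-1}\big[\mathcal LE+Chr^3(R^d+E)\big]\Big\rangle.\tag{13}
$$

First take $R=T$ and $E_0=hT^{d+4}$. Since $|q_x\cdot p_x|\le e_x$, the square bracket is at most $(|1-m_2|+C/T)E$. The initial Gaussian has $\langle E^r\rangle^{1/r}\le CE_0$, and $\int_{t_0}^t|1-m_2|=2t+O(1)$. By translation invariance,

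$$
\langle e_x^r\rangle^{1/r}\le CT^{d+4}\delta^2,\qquad\delta\equiv e^{t-T}.\tag{14}
$$

Now define the matching time

$$
t_1=T-K\Lambda,
$$

where $K$ is a large constant depending only on $d$. The right side of (14) is less than one at $t_1$.

For $t\ge t_1$ take instead $R=\Lambda$ and $E_0=\Lambda^{d+4}$. Young's inequality gives $|q_x\cdot p_x|\le e_x/\Lambda+\Lambda^3$, so the bracket in (13) is at most $CE/\Lambda$. The remaining time is $O(\Lambda)$, and therefore $\langle e_x^r\rangle^{1/r}\le C\Lambda^{d+4}$. With $M=\Lambda^{d+1}$, Markov's inequality gives

$$
\big\langle|q_x|^3\,\mathbf 1_{|q_x|>M}\big\rangle\le M^3(C\Lambda^{-3d})^r\le e^{-T}.\tag{15}
$$

### C. The free and classical stages

**Before $t_1$.** Fix $t\le t_1$ and a covector $\xi$. Choose $\xi(s)$ so that $\xi(t)=\xi$ and $\xi(s)\cdot z(s)$ is constant along free classical trajectories. The free version of (12), with $R=T$, bounds the free propagator in the sup norm by $CT^{d/2}e^{t-s}$. By duality,

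$$
\|\xi(s)\|_1\le CT^{d/2}e^{t-s}\|\xi\|_1 .
$$

Consider the quantum expectation value $\chi(s)$ of $e^{i\xi(s)\cdot\hat z}$ in the state $\Psi(s)$. The quadratic part of $H$ drops out of $\dot\chi$. The exponential is unitary and shifts $q$ by $h$ times the momentum component of $\xi(s)$. Its commutator with the quartic potential therefore gives

$$
|\dot\chi(s)|\le C\sum_x|\xi_x(s)|\Big(\big\||q_x|^3\Psi(s)\big\|+h^3|\xi_x(s)|^3\Big).
$$

By Jensen's inequality $\||q_x|^3\Psi\|^2\le\langle|q_x|^6\rangle$, which is bounded by (14). Integrating with $\xi=\zeta/\delta$, we find that the interacting and free characteristic functions of $z/\delta$ differ by at most

$$
T^{C_0}\delta^2(1+\|\zeta\|_1)^4\le T^{C_0-2K}(1+\|\zeta\|_1)^4,\tag{16}
$$

where $C_0$ depends only on $d$. This holds for the true distribution of $q$. It also holds for the Husimi distribution, whose characteristic function has the extra factor $e^{-h|\xi|^2/4}\le1$.

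Take the $k$ coordinates of $z/\delta$ in a cube of side $3a$, and add Gaussian noise of width $\beta$. By Fourier inversion, the two smoothed densities differ by at most $CT^{C_0-2K}\beta^{-k-4}$. The free one has mass $O(\beta^2)$ outside the ball of radius $1/\beta$. Their total variation distance is thus at most $CT^{C_0-2K}\beta^{-2k-4}+C\beta^2$.

Choose $\beta=T^{-10d-1}$ and then $K$ large. In any such cube, the two fields can be realized on one probability space so that

$$
\mathbb P\big(|z-z_{\rm free}|>\delta T^{-10d}\big)\le T^{-10d}.\tag{17}
$$

The same is true for the true distribution of $q$.

**After $t_1$.** Let $\tilde N$ be a smooth cutoff of $N$, equal to $N$ for $|q|\le M$ and zero for $|q|\ge2M$. Its first four derivatives are $O(M^2)$. Let $\mathcal S_s$ be the flow of $\ddot q=\Delta q+q-\tilde N(q)$.

For a test function $f$, let $\|f\|_*$ be the sum of the sup norms of all its partial derivatives of orders one to four. Differentiate the integral equation for the flow and apply Gronwall's inequality order by order. For $s\le C\Lambda$ this gives

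$$
\|(\mathcal S_sz)_x\|_*+\sum_ye^{|x-y|}\sup_z\big|\partial_{z_y}(\mathcal S_sz)_x\big|\le e^{CM^2\Lambda}.\tag{18}
$$

The exponential weight costs only a constant in the exponent, since only neighbors are coupled.

Insert $f_s=f\circ\mathcal S_{t-s}$ in (10). The classical terms cancel except for the difference of forces:

$$
\frac d{ds}\langle f_s\rangle=\Big\langle\sum_x\big[\tilde N-N-(1+m_2)q\big]_x\cdot\partial_{p_x}f_s+\mathcal Rf_s\Big\rangle .
$$

For $s\ge t_1$ we have $1+m_2=O(e^{-cT})$, while $M^2\Lambda=o(T)$. By (11), (15) and (18), the right side is $O(e^{-cT})\|f\|_*$.

Let $\mathbb P_{\rm qu}$ be the true distribution of $q(t)$. Let $\mathbb P_{\rm cl}$ be the one obtained by evolving the Husimi distribution classically from $t_1$. Let $\mathcal E$ be an event involving at most $T^d$ coordinates, and let $\mathcal E^+$ be its sup-norm neighborhood of radius $T^{-J}$, for any fixed $J$. A mollified indicator between these sets has $\|f\|_*$ polynomial in $T$, and the Husimi noise is exponentially small. Hence

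$$
\mathbb P_{\rm qu}(\mathcal E)\le\mathbb P_{\rm cl}(\mathcal E^+)+e^{-cT},\qquad\mathbb P_{\rm cl}(\mathcal E)\le\mathbb P_{\rm qu}(\mathcal E^+)+e^{-cT}.\tag{19}
$$

### D. Nonlinear evolution

Fix a final time $t=t_1+D$ with $D\ge0$. For such times, $\sigma$ and $\ell$ denote their values at $t_1$. Define

$$
U=e^Dq(t_1),\qquad P=e^Dp(t_1),\qquad\gamma=\frac{e^D\sigma}\ell=e^{t-t_c}[1+o(1)].\tag{20}
$$

The last equality follows from (2) and (7). Thus $\gamma$ is the typical gradient that the field would have at time $t$ if it kept growing linearly.

We call the data *regular* if

$$
|\nabla^jU_x|\le\Lambda\gamma\ell^{1-j}\quad(j\le3),\qquad|\nabla^j(P-U)_x|\le\Lambda\gamma\ell^{-1-j}\quad(j\le1)\tag{21}
$$

for $|x|\le T^{2/3}$, and $|z_x(t_1)|\le T^d(1+|x|)^d$ everywhere. The data are regular with probability at least $1-T^{-d}$. For (21) this follows from (8), (17), Gaussian tails and a union bound. The last condition follows from (14) and Chebyshev's inequality.

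Consider regular data and a site $x_0$ with $|x_0|\le C\ell$. We need two cases:

- (i) $\gamma\le2T^{-\epsilon}$;
- (ii) $\gamma$ is of order one and $|U_{x_0}|\ge\ell/\Lambda$.

Multiply $U-U_{x_0}$ and $P-U$ by a smooth cutoff of radius $\ell/\Lambda^3$ around $x_0$. By (18) this changes $q_{x_0}(t)$ negligibly. The bounds (21) now hold on the whole lattice, up to powers of $\Lambda$. In case (ii), we also have $|U_x|\ge|U_{x_0}|/2$ everywhere.

Measure time by $s\in[-D,0]$, and set

$$
v=e^sU,\qquad F(v)=\frac v{1+|v|^2/8}.\tag{22}
$$

Then $F(v)=\varphi(\theta)\,U/|U|$, where $\varphi=\sqrt2\operatorname{sech}\theta$ and $\theta=s+\ln(|U|/\sqrt8)$. This is the homoclinic solution of $\ddot F=F-N(F)$. The deviation $\eta=q-F(v)$ obeys

$$
\ddot\eta=\Delta\eta+\eta+\mathcal F,\qquad\mathcal F=\Delta F-\big[N(F+\eta)-N(F)\big].\tag{23}
$$

Initially $|v|\lesssim T^{-K}$, so $|\eta|+|\dot\eta|\lesssim e^{-D}\gamma/\ell$.

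For any center $y$, put

$$
\|\eta\|_y^2=\sum_xe^{-|x-y|/\Lambda}\big(|\dot\eta_x|^2+|\eta_x|^2+|\nabla\eta_x|^2\big).
$$

The computation leading to (12) gives

$$
\frac d{ds}\|\eta\|_y\le\Big(1+\frac C\Lambda\Big)\|\eta\|_y+\Big(\sum_xe^{-|x-y|/\Lambda}|\mathcal F_x|^2\Big)^{1/2}.\tag{24}
$$

Assume provisionally that $|\eta|^2\le1/\Lambda$ everywhere. Then $|q|<M$, so the cutoff in $\tilde N$ is inactive, and sites with $|x-y|>\Lambda^3$ contribute negligibly to (24).

Let $b=1+|U_y|$. At the remaining sites $|U_x-U_y|\lesssim\gamma$, which is much smaller than $b$ in both cases. Using $|F^{(j)}(v)|\le C(1+|v|)^{-1-j}$, we find there

$$
|F|+|\dot F|\le C\psi,\qquad\psi(s)\equiv\frac{be^s}{1+b^2e^{2s}},
$$

and

$$
|N(F+\eta)-N(F)|\le C\Big(\psi^2+\frac1\Lambda\Big)|\eta|,\qquad|\Delta F|\lesssim\frac{e^s\gamma}\ell+\frac{e^{2s}\gamma^2}{(1+be^s)^3}.
$$

The key point is that $\int_{-D}^0(\psi^2+1/\Lambda)\,ds\le C$. The nonlinearity therefore multiplies the growth factor $e^s$ by a constant only. Since $\int e^s(1+be^s)^{-3}ds\le1/(2b)$, Gronwall's inequality yields

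$$
|\eta_y|+|\dot\eta_y|\lesssim e^s\Big(\frac\gamma\ell+\frac{\gamma^2}{1+|U_y|}\Big).\tag{25}
$$

In both cases the right side is bounded by a negative power of $T$, for every $y$. By continuity, the provisional assumption and (25) hold up to $s=0$.

### E. Average kink number density

For vectors $u_0,\dots,u_d\in\mathbb R^d$ define

$$
\mathsf m(u)=\min_{|e|=1}\max_j\,e\cdot u_j .
$$

This is the signed distance from the origin to the boundary of their convex hull, and it is nonnegative exactly when the hull contains the origin. It changes by at most $\beta$ if each vector moves by at most $\beta$. Its sign is unchanged if the vectors are multiplied by separate positive numbers.

In one dimension a link carries a kink or antikink when $\mathsf m(q_0,q_a)\ge0$. In the free theory,

$$
\mathbb P(\mathsf m\ge0)\ge c\,\ell^{-d},\qquad\mathbb P\big(|\mathsf m|\le\beta\sigma/\ell\big)\le C\beta\,\ell^{-d}\quad(\beta\le1).\tag{26}
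$$

To see this, put $y=q_0/\sigma$ and $Y=\ell\,\nabla q_0/\sigma$. Their covariance is the identity up to $O(t^{-1/2})$. It is also nondegenerate on bounded time intervals, because no $c_k$ vanishes. A sign change means that $y$ lies between $0$ and $-aY/\ell$. The second event means that $y$ lies within $\beta/\ell$ of an endpoint. Integrating over $y$ gives (26), and also (3) with $C_1=1/\pi$.

For $t\le t_1$, the estimate (4) follows at once from (17) and (26), since $\delta T^{-10d}\le T^{-1}\sigma/\ell$.

For $t_1\le t\le t_c-\epsilon\ln T$ we are in case (i). Multiply the classical field at each vertex by the positive number $1+|U_x|^2/8$. With $b=1+|U_0|$, Eq. (25) gives

$$
\big(1+|U_x|^2/8\big)\,q_x(t)=U_x+O^*\big(b^2\gamma/\ell+b\gamma^2\big).
$$

The perturbation allowed in (19) is absorbed in this error when $J$ is large.

If $|U_0|\ge1$, then $b\lesssim\gamma\ell$ and the error is $O^*(\gamma^2b)$. The values $U_x$ at the vertices differ by $O^*(\gamma)$. All the vectors then lie in one open half-space, so neither $q(t)$ nor $U$ has a zero.

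If $|U_0|<1$, the error is $O^*(\gamma T^{-\epsilon})$. The two fields then have the same number of zeros unless $|\mathsf m(q(t_1))|\lesssim T^{-\epsilon}\sigma/\ell$. By (17) and (26), this has probability $O^*(T^{-\epsilon}\ell^{-d})$. Irregular data have smaller probability still.

We conclude that

$$
n_\lambda(t)=n_0(t_1)\big[1+O^*(T^{-\epsilon})\big].
$$

Since $n_0(t_1)/n_0(t)=1+O(T^{-1/2})$ by (3), this proves (4) for kinks.

### F. Analytical estimate of the second generation

Now take $t=t_c+\ln\gamma_0$, so that $\gamma\to\gamma_0$, and consider case (ii). At the final time both $F$ and $\eta$ are $O^*(1/\ell)$. We must therefore compute $\eta$ to leading order.

In this case $|\nabla^jF|\lesssim\ell^{-j}\psi$ for $j\le3$, with $\psi\lesssim\ell e^s$ and $e^s\psi\lesssim1/\ell$. Take a lattice derivative of (23). The equation for $\nabla\eta$ has the same structure, with source bounded by $C(|\nabla\Delta F|+|\eta||\nabla F|)\lesssim e^s\ell^{-2}$. Its initial data are $O^*(e^{-D}\ell^{-2})$. Repeating the argument for (25),

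$$
|\nabla\eta|+|\Delta\eta|\lesssim e^s\ell^{-2}.\tag{27}
$$

Let $q_\pm=(q\pm p)/2$ at $s=0$. Equation (23) implies

$$
(\partial_s+1)(\dot\eta-\eta)=\Delta\eta+\mathcal F=O^*(\ell^{-2}).
$$

Thus $\dot\eta-\eta=O^*(\ell^{-2})$, and (22) gives

$$
q_-=\frac{8U}{|U|^2}+O^*(\ell^{-2}).\tag{28}
$$

We find $q_+$ from a Melnikov integral. The on-site energy $I=\frac12|p|^2-\frac12|q|^2+\frac14|q|^4$ starts at $O^*(T^{-2K})$ and obeys $\dot I=p\cdot\Delta q$. By (25) and (27), replacing this by $\dot F\cdot\Delta F$ costs $O^*(\ell^{-3})$. So does using the continuum chain rule for $\Delta F$, and extending the integral to all $s$. In one dimension, then,

$$
I=\int_{-\infty}^\infty\varphi'\big(\varphi''|\nabla\theta|^2+\varphi'\Delta\theta\big)\,d\theta+O^*(\ell^{-3})=\frac43\Delta\ln|U|+O^*(\ell^{-3}).\tag{29}
$$

Here and below, derivatives of functions of $U$ are expanded by the chain rule in terms of $\nabla U$ and $\Delta U$.

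On the other hand, $I=-2q_-\cdot q_++O^*(\ell^{-4})$. Solving for $q=q_-+q_+$ gives

$$
q(t)=\mathcal G[U]+O^*(\ell^{-2}),\qquad\mathcal G[u]=\frac{96+u'^2-uu''}{12\,u}.\tag{30}
$$

The original kinks appear as poles, across which $\mathcal G$ changes sign. New ones appear where $uu''-u'^2=96$.

**Counting.** Let $\nu_d(\gamma_0)$ be the mean density of nondegenerate zeros of $\mathcal G[\gamma_0g]$ on the set $g\neq0$.

By (16), the finite-dimensional distributions of $U(\ell X)/\ell$ and its first two rescaled lattice derivatives converge to those of $\gamma_0g$. By (8), (17) and (21), the rescaled derivatives up to third order have bounded moments of every order on the regular event. Kolmogorov's criterion upgrades the convergence to convergence in law in the uniform norm on the unit cube. By Skorokhod's theorem we may take it to be almost sure.

Enclose any finite collection of poles and nondegenerate zeros of $\mathcal G[\gamma_0g]$ in small disjoint intervals. At the endpoints, (30) applies and $\ell q\to\mathcal G[\gamma_0g]\neq0$. For small $\lambda$ each interval therefore contains a sign change of $q$, which survives every perturbation of size $1/T$.

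By (19), the quantum probability of at least $k$ zeros in a cube of side $\ell$ is thus asymptotically no smaller than the probability that $\mathcal G[\gamma_0g]$ has at least $k$ poles or nondegenerate zeros in the unit cube. The poles have density $C_d$ by the Kac–Rice formula [16]. Summing over $k$ with Fatou's lemma gives

$$
\liminf_{\lambda\to0}\,\ell^dn_\lambda(t)\ge C_d+\nu_d(\gamma_0).\tag{31}
$$

This is the first inequality in (5).

**The constant.** New kinks are the solutions of $W\equiv gg''-g'^2=\alpha$, with $\alpha=96/\gamma_0^2$. From (9),

$$
W(0)=\sqrt2\,g_0g_2-g_0^2-g_1^2,\qquad W'(0)=\sqrt6\,g_0g_3-2g_0g_1-\sqrt2\,g_1g_2 .
$$

Fix all coefficients except $g_2$. By the implicit function theorem, the values of $g_2$ giving a nondegenerate solution in $(0,\beta)$ include an interval of length $\beta|W'(0)|/(\sqrt2|g_0|)+o(\beta)$. Stationarity and Fatou's lemma give

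$$
\nu_1(\gamma_0)\ge\rho(\alpha)\equiv\int\frac{dg_0\,dg_1\,dg_3}{4\pi^2}\,\frac{|W'(0)|}{\sqrt2\,|g_0|}\,e^{-(g_0^2+g_1^2+g_2^2+g_3^2)/2}>0,\tag{32}
$$

where $g_2=(\alpha+g_0^2+g_1^2)/(\sqrt2g_0)$. Fatou's lemma also gives $\liminf_{\alpha\to0}\rho(\alpha)\ge\rho(0)$.

To evaluate $\rho(0)$, put $g_1=yg_0$ and

$$
Q=\tfrac12(1+y^2)(3+y^2),\qquad\varrho=\sqrt{\frac{3+y^2}{1+y^2}},\qquad Z=\sqrt2\,y\varrho .
$$

Then $g_0^2+g_1^2+g_2^2=Qg_0^2$ and $W'(0)=g_0(\sqrt6\,g_3-Z\sqrt Q\,g_0)$. The Gaussian integrals over $g_0$ and $g_3$ give

$$
\pi\rho(0)=\frac1{\pi\sqrt2}\int_{-\infty}^\infty\frac{dy}Q\Big(\sqrt6+Z\arctan\frac Z{\sqrt6}\Big).
$$

The first term equals $\sqrt3-1$. For the second we use $Z/Q=-\sqrt2\,\varrho'$ and integrate by parts, obtaining

$$
-1+\frac{2\sqrt3}\pi\int_0^\infty\Big(\frac{2y^2+6}{y^4+6y^2+3}-\frac1{1+y^2}\Big)dy=\sqrt{6+2\sqrt3}-\sqrt3-1 .
$$

Hence

$$
\frac{\rho(0)}{C_1}=\sqrt{6+2\sqrt3}-2\approx1.076,\tag{33}
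$$

which proves (6).

## III. Two Dimensions: Vortices

Two things change for a multicomponent field. Zeros must be counted in simplices, and the field can acquire angular momentum in field space. We again write the formulas for general $d$.

### A. Average vortex number density

Divide each cell into $d!$ simplices: the one with vertices $x_j=a(e_1+\dots+e_j)$, $0\le j\le d$, and its images under permutations of the axes. For $d=2$ these are two triangles. Since $q$ has a probability density, its linear interpolation almost surely has at most one zero in each simplex and none on the faces. By symmetry,

$$
n_\lambda=\frac{d!}{a^d}\,\mathbb P\big(\mathsf m(q_{x_0},\dots,q_{x_d})\ge0\big).
$$

In the free theory, let $y=q_{x_0}/\sigma$, and let $Y$ be the matrix with columns $\ell(q_{x_j}-q_{x_{j-1}})/(a\sigma)$. As before, the joint covariance is uniformly nondegenerate and equals the identity up to $O(t^{-1/2})$.

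A zero occurs when $y$ lies in the simplex $-(a/\ell)Y\Sigma$, where $\Sigma=\{1\ge\xi_1\ge\dots\ge\xi_d\ge0\}$. This simplex has volume $(a/\ell)^d|\det Y|/d!$. The $\beta/\ell$-neighborhood of its boundary has volume at most $C\beta\ell^{-d}(1+|Y|)^{d-1}$. Integrating gives (26), and also (3) with

$$
C_d=(2\pi)^{-d/2}\,\mathbb E|\det Y|\tag{34}
$$

for a standard Gaussian matrix $Y$.

Section II E used the dimension only through (3) and (26). Thus (4) holds for vortices, with attractor $1/(4\pi t)$.

### B. Analytical estimate of the second generation

Write $\hat U=U/|U|$, and let $\parallel$ and $\perp$ denote projections along and orthogonal to it. The radial part of $\Delta F$ acquires the term $-\varphi|\nabla\hat U|^2$. This integrates to zero against $\varphi'$, so (29) is unchanged.

The angular momentum $q\wedge p=2q_-\wedge q_+$ has time derivative $q\wedge\Delta q$. With the same error estimates as for (29),

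$$
q\wedge p=\hat U\wedge\int\varphi\,\big(2\varphi'\,\nabla\theta\cdot\nabla\hat U+\varphi\,\Delta\hat U\big)\,d\theta+O^*(\ell^{-3})=4\,\hat U\wedge\Delta\hat U+O^*(\ell^{-3}).
$$

Together with (28) and (29), this determines $q_+$. We again find $q(t)=\mathcal G[U]+O^*(\ell^{-2})$, now with

$$
\mathcal G[u]=\Big(\frac8{|u|}-\frac{|u|}{12}\Delta\ln|u|\Big)\hat u+\frac{|u|}4(\Delta\hat u)_\perp.\tag{35}
$$

In terms of the matrix $S=\sum_i\partial_iu\,\partial_iu^T$, this reads

$$
\mathcal G[u]=\frac1{|u|}\Big[\Big(8-\frac{\operatorname{tr}S-2\hat u\cdot S\hat u}{12}\Big)\hat u-\frac{(S\hat u)_\perp}2\Big]-\frac{(\Delta u)_\parallel}{12}+\frac{(\Delta u)_\perp}4.\tag{36}
$$

**The original defects persist.** Let $u=\gamma_0g$. The square bracket can vanish only if $\hat u$ is an eigenvector of $S$, with eigenvalue $\mu$ satisfying $\operatorname{tr}S-2\mu=96$. This requires a nontrivial polynomial in $\nabla u$ to vanish. At a given point $\nabla u$ is independent of $u$ and has a density. By the weighted Kac–Rice formula [16], almost surely every zero of $u$ is nondegenerate and avoids this condition.

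On a small sphere around such a zero, $|u|\,\mathcal G[u]$ is therefore close to a nowhere vanishing odd map. By Borsuk's theorem its degree is odd, and so nonzero.

The degree around a nondegenerate zero of $\mathcal G$ is $\pm1$. Degrees are stable under uniformly small perturbations. The proof of (31) thus applies with balls and degrees in place of intervals and sign changes.

**New defects occur with positive density.** In (36), $\Delta u$ is multiplied by an invertible matrix. Choose $u(0)\neq0$ and any $\nabla u(0)$. We can then choose $\Delta u(0)$ so that $\mathcal G(0)=0$, and $\nabla\Delta u(0)$ so that $\nabla\mathcal G(0)$ is invertible.

These derivatives are realized by a finite sum of the form (9). The field $\gamma_0g$ lies in any given local $C^3$ neighborhood of that sum with positive probability, and the nondegenerate zero persists in a small enough neighborhood. Hence $\nu_d(\gamma_0)>0$, which completes the proof of (5).

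## IV. Higher Dimensions: Monopoles

No step of Sec. III used $d=2$, so (4) and (5) hold in every dimension. It remains to evaluate (34). Gram–Schmidt orthogonalization writes $|\det Y|$ as a product of independent $\chi$ variables with $1,\dots,d$ degrees of freedom. Therefore

$$
\mathbb E|\det Y|=\prod_{k=1}^d\frac{\sqrt2\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}=\frac{2^{d/2}\,\Gamma(\frac{d+1}2)}{\sqrt\pi},
$$

which gives the coefficient in (3). Restoring $m$, the attractors for kinks, vortices and monopoles are

$$
n_K\simeq\frac1\pi\Big(\frac m{2t}\Big)^{1/2},\qquad n_V\simeq\frac m{4\pi t},\qquad n_M\simeq\frac1{\pi^2}\Big(\frac m{2t}\Big)^{3/2}.\tag{37}
$$

Reference [4] has $d!/\pi^d$ in place of $C_d$. This agrees for kinks, but is larger by a factor $4/\pi$ for vortices and $6/\pi$ for monopoles. The operator used there counts walls crossing orthogonal edges of a cell, whether or not they meet inside it. The coefficients in (37) are the known Gaussian ones [2]. What is new is that they hold in the interacting theory.

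## V. Effect of Self-Interactions

By (7), the free field reaches the minima of the potential at

$$
t_{\rm sp}=T+\frac d4\ln T+O(1).
$$

This is where the free approximation fails. By (25), the field is then close to $F(U)$, which is bounded by $\sqrt2$ and is not Gaussian. The defect density nevertheless stays on the attractor for a further time $\frac12\ln T$ to leading order, which diverges as $\lambda\to0$. During this interval the field at a typical point overshoots the minimum, turns around, and climbs back toward the origin.

The criterion $\lambda\tau/m\ll1$ of [4] is satisfied throughout our limit. Equation (4) justifies the neglect of interactions at early times, including the passage through the transition. However, [4] set aside the late failure of the Hartree approximation on the assumption that kink production is over by then. Equations (5) and (6) show that it is not. A finite time after $t_c$, the density of sign changes exceeds twice the free prediction, for all sufficiently small $\lambda>0$.

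The results have the following limits.

- The quench profile and lattice spacing are fixed as $\lambda\to0$. The limiting formulas do not depend on $a$, but the error bounds do. We have not treated the continuum limit at fixed $\lambda$, or $\tau$ growing with $1/\lambda$.
- The error in (4) is an inverse power of $\ln(1/\lambda)$, so the statements concern very weak coupling.
- Equation (5) is a lower bound. Further zeros may form inside the cores of the original defects, where (30) does not apply.
- As in [4], defects are counted as zeros of the field. We have not determined how many survive long after $t_c$.

## VI. Conclusions

We have derived the $t^{-d/2}$ attractor from the Schrödinger evolution of the interacting $O(d)$ lattice theory, in every dimension and uniformly in the volume. It outlasts the Gaussian approximation because the first nonlinear oscillation multiplies the field by a positive local factor.

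The attractor ends at the time $t_c$ of Eq. (2), and both the logarithmic and doubly logarithmic terms in $t_c$ are sharp. At that time the field away from the original cores is the explicit function (35) of a Gaussian field. It has additional zeros in every dimension, and in one dimension they more than double the number of kinks.
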